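\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\he}{\hat\varepsilon}
\newcommand{\bw}{\mathbf w}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\bR}{\mathbb R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[High-frequency stability of ZND detonations]{A sharp criterion for high-frequency stability of multidimensional ZND detonations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lafitte, Williams and Zumbrun studied high-frequency stability of strong ZND detonations with analytic coefficients for which $c^2-u^2$ decreases through the reaction zone. We treat profiles of arbitrary shape, with finitely smooth coefficients and any number of reactants, under a nondegeneracy condition at the burnt state. Each trapped acoustic ray is assigned an explicit gain. If all gains are negative, the stability function has no zeros of large frequency in the closed right half-plane. If a bounded closed ray has positive gain, there are unstable zeros at every large wavenumber. For generic profiles this decides every case but the marginal one and gives the limiting growth rate.

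The estimates are uniform as the heat release tends to zero. For an ideal gas with Arrhenius kinetics they yield multidimensional spectral stability at all frequencies for small heat release, up to an explicit and sharp threshold in the activation energy. We also show that the condition at the burnt state cannot be dropped, even for analytic one-step profiles of decreasing type.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction}

The Zeldovich--von Neumann--D\"oring (ZND) model describes an inviscid gas in which reactants with mass fractions $\lambda\in\bR^n$ are consumed at a finite rate. With $D=\partial_t+\mathbf u\cdot\nabla$, in two or more space dimensions, it reads
\begin{equation}\label{ZND}
Dv=v\nabla\cdot\mathbf u,\quad D\mathbf u+v\nabla p=0,\quad DS=\Phi:=-r\cdot\Delta F/T,\quad D\lambda=r.
\end{equation}
The pressure $p$, temperature $T$, free energy increment $\Delta F$ and rate $r$ are functions of the specific volume $v$, the entropy $S$, and $\lambda$. A planar strong detonation is a steady solution that is constant, supersonic and nonreacting for $x<0$, has a shock at $x=0$, and follows a subsonic profile $P(x)=(v,u,S,\lambda)$ for $x>0$. Subscripts $\pm$ denote values at $x=0\pm$. We write $c^2=-v^2p_v$, $M=u/c$, and
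\[
a=c^2-u^2 .
\]

Perturbations with time dependence $e^{\tau t}$ and transverse wavenumber $\eps\ge0$ solve a linear system $U'=\cG(x,\tau,\eps)U$. Erpenbeck's stability function \cite{E1}, in the form given in \cite{CJLW}, is
\begin{equation}\label{V}
V(\tau,\eps)=\theta(0)\cdot\big(b(\tau,\eps)-P'(0+)\big),\qquad \theta'=-\cG^t\theta .
\end{equation}
Here $\theta$ is the adjoint solution that decays as $x\to\infty$ when $\Re\tau>0$, extended continuously to $\Re\tau=0$, and $b$ comes from the jump conditions; see Sections \ref{coeff} and \ref{stabfn}. Zeros with $\Re\tau>0$ are growing modes. We call $P$ \emph{high-frequency stable} if $V\neq0$ whenever $\Re\tau\geq0$ and $|\tau|+\eps$ is sufficiently large.

Erpenbeck \cite{E2} sorted profiles according to whether $a$ decreases (type D), increases (type I), or rises to a single maximum (type M). For types I and M he found an integral condition for instability at large $\eps$. Lafitte, Williams and Zumbrun proved its sufficiency for analytic coefficients in \cite{LWZ1}, leaving aside frequencies with three or more turning points. In \cite{LWZ2} they obtained high-frequency stability for type D. That result requires analyticity and, for several reactants, a factor-two separation of the decay rates. We know of no high-frequency stability theorem for the other types, although for an ideal gas with exponent $\gamma$ type D occurs only when $(2-\gamma)M_-^2<3$.

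We show here that amplification along trapped rays is the only obstruction to high-frequency stability, whatever the shape of $a$, provided the burnt state is nondegenerate.

\section{Assumptions}

\begin{ass}\label{A1}
The thermodynamic functions come from an internal energy $e$, with $de=T\,dS-p\,dv+\Delta F\cdot d\lambda$. We have $p\in C^3$, $T,\Delta F,r\in C^2$, $T>0$, $c^2>0$, and $r(v,S,0)=0$.
\end{ass}

\begin{ass}\label{A2}
The profile has $\lambda(0)\ne0$ and tends to a state $P_\infty$ with $\lambda_\infty=0$. The eigenvalues of $r_\lambda(P_\infty)$ have negative real part, and $0<u<c$ on $[0,\infty]$.
\end{ass}

Put $g=|\lambda(x)|$. The profile equations give $g>0$ and, for some $\mu>0$,
\begin{equation}\label{decay}
|P-P_\infty|+|P'|+|P''|\le Cg,\qquad g(x+x')\le Ce^{-\mu x'}g(x)\quad(x'\ge0).
\end{equation}
The stability function of the shock alone is
\begin{equation}\label{L}
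L(\tau,\eps)=(\nu-1)\tau^2+u_+u_-\eps^2+\nu M_+\tau\sqrt{\tau^2+a_+\eps^2},
\end{equation}
where $\nu=\big(2-M_+^2(v_--v_+)(p_S/T)_+\big)/(1-M_+^2)$. Square roots of this kind have positive real part for $\Re\tau>0$ and are extended by continuity.

\begin{ass}\label{A3}
The shock is compressive and uniformly stable \cite{M}: $L\ne0$ for $\Re\tau\ge0$, $\eps\geq 0$, $(\tau,\eps)\ne0$.
\end{ass}

Since $L$ is real for real $\tau$ and $L(0,1)>0$, we have $L(i,0)=-L(1,0)<0$. Also $L(i\omega,\eps)$ is real for $\omega^2\ge a_+\eps^2$, so it is negative there. Taking $\omega^2=a_+\eps^2$ gives $(\nu-1)a_+>u_+u_-$. Hence
\begin{equation}\label{beta}
\beta(\omega):=\frac{(\nu-1)\omega^2-u_+u_-}{\nu M_+\omega}>0\qquad\text{for }\omega\ge\sqrt{a_+}.
\end{equation}

Let $K=c^2/v$ and $\Pi=p_S\Phi+p_\lambda\cdot r$, and let $K_p,\Pi_p$ be their pressure derivatives at fixed $(S,\lambda)$. Define the \emph{damping coefficient} $k$ and a new coordinate $y$ by
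\begin{equation}\label{k}
2k(x,\omega)=(1+K_p)u'-\Pi_p-\frac{2au'}{\omega^2+u^2},\qquad y=\int_0^x\frac ca\,dx .
\end{equation}
Primes denote $x$-derivatives, and we regard the coefficients as functions of $x$ or $y$ as convenient. Note that $k=O(g)$. Put $\omega_\infty=\sqrt{a_\infty}$.

\begin{ass}\label{A4}
For some $\alpha\in\bR$ and $c_0>0$,
\[
2\omega_\infty k(\cdot,\omega_\infty)+\alpha a_y\ge c_0g\quad\text{for all large }y .
\]
\end{ass}

This holds whenever $|a'|\ge c_0|\lambda|$ for large $x$. For one reactant, the latter condition says that $da/d\lambda\neq0$ at the burnt state.

\section{Main results}

For $\omega>0$ let $\xi=\sqrt{\omega^2-a}$ where $a\le\omega^2$. Sound with $\tau\approx i\omega\eps$ propagates in the set $\{a<\omega^2\}$.

\begin{defn}\label{rays}
A \emph{closed ray} of frequency $\omega$ is a component $I$ of $\{x\ge0:a(x)<\omega^2\}$ such that $a'\ne0$ at each finite endpoint where $a=\omega^2$, and such that $\omega=\omega_\infty$ if $I$ is unbounded. Its \emph{gain} and \emph{period} are
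\[
G=\log|R|-2\omega\int_I\frac{k(\cdot,\omega)}{\xi}\,dy,\qquad \cT=2\omega\int_I\frac{dy}{\xi}.
\]
Here $R=(\beta-\xi(0))/(\beta+\xi(0))$ if $0\in I$, and $R=1$ otherwise.

A \emph{stationary ray} is either a point where $a'=0$, or the point $x=0$ if $a'(0)>0$. It has $\omega=\sqrt{a(x)}$ and $\cT=1$. Its gain is $G=-k$ in the first case and $G=-k-a_y/(2\omega\beta)$ in the second.

Closed and stationary rays are called \emph{trapped}.
\end{defn}

For unbounded $I$ the gain is well defined in $[-\infty,\infty)$, by Assumption \ref{A4} and the identity $a_y/\xi=-2\xi_y$.

Call a profile \emph{generic} if the following hold: $|a'|\ge c_0|\lambda|$ for large $x$; $a'(0)\ne0$; the critical points of $a$ are nondegenerate and have distinct values; and $\beta(\omega)^2\ne\omega^2-a_+$ at each critical value $\omega^2>a_+$.

\begin{thm}\label{main}
Suppose Assumptions \ref{A1}, \ref{A2}, \ref{A3} and \ref{A4} hold.

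(a) If every trapped ray has negative gain, then $P$ is high-frequency stable.

(b) Suppose a bounded closed ray has gain $G>0$. Then for each $\delta>0$ and all large $\eps$, the function $V(\cdot,\eps)$ has a zero with $|\Re\tau-G/\cT|<\delta$. This part does not use Assumption \ref{A4}.

(c) If $P$ is generic and some trapped ray has positive gain, then
\[
\lim_{\eps\to\infty}\ \sup\{\Re\tau:V(\tau,\eps)=0\}=\sup_{\text{trapped rays}}G/\cT>0 .
\]
\end{thm}

A type D profile has no trapped rays. So (a) gives its stability with no analyticity and no separation of decay rates.

Next consider the ideal gas
\[
pv=T,\qquad e=\frac T{\gamma-1}+q\lambda,\qquad r=-\lambda e^{-\mathcal E/T},\qquad \lambda_-=1,
\]
with $\gamma>1$ and $\mathcal E\geq0$. Fix the upstream state, and put $f=M_-^2>1$ and
\begin{equation}\label{Theta}
\Theta=\frac{\mathcal E}{T_+},\qquad
\Theta_*=1+\frac{\big((2-\gamma)f-3\big)(2f-1)}{(\gamma-1)(f-1)} .
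\end{equation}
These numbers do not depend on the heat release $q$.

\begin{thm}\label{small}
(a) Suppose $(2-\gamma)f<3$ or $\Theta<\Theta_*$. Then for all sufficiently small $q>0$ we have $V(\tau,\eps)\ne0$ for all $\Re\tau\ge0$, $\eps\geq0$, $(\tau,\eps)\ne0$.

(b) Suppose $(2-\gamma)f>3$ and $\Theta>\Theta_*$. Then for every $q>0$ for which the strong detonation exists, $V(\cdot,\eps)$ has zeros in $\Re\tau>0$ for all large $\eps$.
\end{thm}

One would like to remove Assumption \ref{A4} from Theorem \ref{main}(a). This is impossible.

\begin{thm}\label{counter}
There is a real-analytic one-step model, with a profile satisfying Assumptions \ref{A1}, \ref{A2}, \ref{A3} and $a'<0$ on $[0,\infty)$, for which $V(\cdot,\eps)$ has a zero with $\Re\tau\asymp\eps^{-1/2}$ for all large $\eps$.
\end{thm}

This example meets the hypotheses listed for the main theorem of \cite{LWZ2} (we refer to the arXiv version). The reduction to Bessel's equation in that paper takes the coefficient of $e^{-\mu x}$ in the expansion of $\sqrt a-\sqrt{a_\infty}$ to be positive, which does not follow from $a'<0$. That positivity must therefore be read as a hypothesis of the theorem. It implies Assumption \ref{A4}.

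\subsection{Model problem}
Let $Q$ and $\kappa$ be real, let $h^2w_{yy}=(Q+ih\kappa)w$, and put $z=hw_y$. The flux $J=\Im(z\bar w)$ and the energy $E=|z|^2-Q|w|^2$ satisfy
\[
J_y=\kappa|w|^2,\qquad E_y=-Q_y|w|^2+2\kappa J .
\]
These identities contain no large parameter and are regular at turning points of any order. Our stability proof passes to the limit $h\to0$ in them. The turning point at infinity, and the whole reaction zone when $q$ is small, are controlled by the combination $J-\alpha E$.

\section{Discussion and open problems}

The instability mechanism is Erpenbeck's. For analytic profiles of type I or M, instability from a ray meeting the shock is the theorem of \cite{E2,LWZ1}, and Theorem \ref{small}(b) evaluates that condition at an endpoint. The main new assertion in both theorems is the matching stability statement.

Our acoustic variables are dual to the vectors $P_0,Q_0$ of \cite{LWZ2}. We decouple them only approximately, so the obstructions to exact $C^\infty$ block diagonalization in \cite{LWZ3} do not arise. Arguing by contradiction with limit measures follows Lebeau \cite{Le} and Burq \cite{B}, and Theorem \ref{main}(c) is an analogue of Lebeau's decay rate formula for damped waves. The multiplier $J-\alpha E$ is of Morawetz--Mourre type. Zumbrun \cite{Z2} uses related symmetrizers at Airy turning points for relaxation shocks.

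Multidimensional stability for small heat release was posed as an open problem in \cite{LWZ2}. The one-dimensional result is in \cite{Z1}, and \cite{LWZ2} notes that its argument covers bounded frequencies. Theorem \ref{small} settles the problem except when $(2-\gamma)f\ge3$ and $\Theta=\Theta_*$, or $(2-\gamma)f=3$ and $\Theta>1$. The formal expansion of Short and Stewart \cite{SS} predicts stability at fixed wavenumber. This is consistent with part (b), whose unstable frequencies go to infinity as $q\to0$.

We do not decide the marginal case, in which the largest gain is zero, or nongeneric profiles on which only stationary or unbounded rays have positive gain. We also do not treat the high-overdrive limit, where $\beta(\sqrt{a_+})\to0$ and Assumption \ref{A3} degenerates.

\part{Stability}\label{stab}

\section{Reduction to a second-order equation}\label{red}

Write $\zeta=h\tau$ and $\he=h\eps$, where $h>0$ is small and $|\zeta|+\he$ stays in a compact subset of $(0,\infty)$. Put
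\begin{equation}\label{m}
\begin{gathered}
s=\sqrt{\zeta^2+a\he^2},\qquad \ell=(\nu-1)\zeta^2+u_+u_-\he^2,\\
m=\zeta\Big((1+K_p)u'-\Pi_p+\frac{2a\he^2u'}{\zeta^2-u^2\he^2}\Big).
\end{gathered}
\end{equation}
Thus $m=2i\omega k$ when $(\zeta,\he)=(i\omega,1)$. The next three statements are proved in Part \ref{proofs}. Their constants are uniform over families of profiles that satisfy the first three assumptions and \eqref{decay} uniformly.

\begin{prop}\label{reduction}
For $h$ and $\Re\zeta\ge0$ small, $\theta$ determines a bounded function $\bw=(w,z)\not\equiv0$ with
\begin{equation}\label{R1}
\begin{gathered}
\bw_y=\frac1h\begin{pmatrix}0&1\\s^2+hm&0\end{pmatrix}\bw+F,\\
|F(y)|\le Chg(y)\Big(|\bw(y)|+\int_y^\infty g|\bw|\Big).
\end{gathered}
\end{equation}
As $y\to\infty$, $e^{s_\infty y/h}\bw$ tends to a nonzero multiple of $(1,-s_\infty)$. Up to a nonzero factor,
\begin{equation}\label{R2}
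V=\ell w(0)-\nu M_+\zeta z(0)+O(h)\Big(|\bw(0)|+\int_0^\infty g|\bw|\Big).
\end{equation}
For fixed $h$ and $\eps$, the function $\bw$ and the factor are holomorphic in $\tau$ when $\Re\tau>0$.
\end{prop}

\begin{lem}\label{regular}
In the setting of Proposition \ref{reduction}, suppose $|s|\ge c_1>0$ on $[y_0,\infty)$. Then for small $h$,
\[
\sup_{y\ge y_0}\big(|\bw|+h^{-1}|z+sw|\big)\le C|\bw(y_0)| .
\]
\end{lem}

\begin{lem}\label{interior}
If $\Re\zeta\ge c_1>0$, then $V\ne0$ for small $h$.
\end{lem}

The main term in \eqref{R2} equals
\begin{equation}\label{Lform}
L(\zeta,\he)w(0)-\nu M_+\zeta\,(z+sw)(0).
\end{equation}
So Lemma \ref{regular} with $y_0=0$ gives $V\ne0$ when $s$ is bounded away from zero on $[0,\infty)$.

Consider now a sequence of zeros of $V$ with $\Re\tau\ge0$ and $|\tau|+\eps\to\infty$. We omit the index and pass to subsequences freely. By complex conjugation we may assume $\Im\tau\ge0$. The two lemmas leave only the case
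\begin{equation}\label{seq}
h=1/\eps\to0,\qquad \zeta\to i\omega,\qquad \inf a\le\omega^2\le\sup a .
\end{equation}

\section{Energy identities and the turning point at infinity}

Along a sequence \eqref{seq}, put
\[
\sigma=\Re\tau,\qquad Q=\Re(\zeta^2)+a,\qquad \kappa=2\sigma\,\Im\zeta+2\omega k(\cdot,\omega).
\]
Then $s^2+hm=Q+ih\kappa+o(h)g$. Absorb the last term into $F$ and normalize by
\begin{equation}\label{norm}
\int_0^\infty g|\bw|^2\,dy=1 .
\end{equation}
By Cauchy--Schwarz, $\int|F||\bw|=o(1)$. With
\[
J=\Im(z\bar w),\qquad E=|z|^2-Q|w|^2,\qquad N=\Re(z\bar w),
\]
direct differentiation gives
\begin{align}
J_y&=\kappa|w|^2+O(|F||\bw|),\label{J}\\
E_y&=-a_y|w|^2+2\kappa J+O(|F||\bw|),\label{E}\\
hN_y&=|z|^2+Q|w|^2+O(h|F||\bw|).\label{N}
\end{align}
Since $V=0$, \eqref{R2} becomes
\begin{equation}\label{BC}
z(0)=i\beta(\omega)w(0)+o(1)(1+|\bw(0)|).
\end{equation}
At infinity there are two possibilities. Either $\bw$ decays exponentially, or $\sigma=0$, $s_\infty=i\xi_\infty$ with $\xi_\infty=\sqrt{-Q(\infty)}$, and
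\begin{equation}\label{out}
J(\infty)\le0,\qquad E(\infty)=-2\xi_\infty J(\infty).
\end{equation}

\begin{lem}\label{tail}
Suppose $2\omega k+\alpha a_y\ge c_0g$ on $[y_0,\infty)$. There are $\delta,c_1>0$, depending only on $\alpha,c_0,\omega$ and the bounds on the coefficients, with the following property. If $Q\ge-\delta$ on $[y_0,\infty)$, then for $y\ge y_0$,
\begin{equation}\label{taileq}
J(y)-\alpha E(y)+c_1\int_y^\infty g|\bw|^2\le o(1)\big(1+|\bw(y)|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\varrho=\sigma+g$. Then $|\kappa|\le C\varrho$, $|\varrho_y|\le Cg$, and $h\varrho\to0$ uniformly. By \eqref{J}, \eqref{E} and Young's inequality,
\[
(J-\alpha E)_y\ge c_2\varrho|w|^2-C_2\varrho|z|^2-C|F||\bw|
\]
for some $c_2,C_2>0$. By \eqref{N},
\[
(h\varrho N)_y\ge\varrho|z|^2-\delta\varrho|w|^2-Chg|\bw|^2-C|F||\bw| .
\]
If $(C_2+1)\delta<c_2/2$, the function $J-\alpha E+(C_2+1)h\varrho N$ therefore has derivative at least $c_1g|\bw|^2-C|F||\bw|$. If also $2|\alpha|\sqrt\delta<1$, its limit at infinity is nonpositive by \eqref{out}. Integrate over $[y,\infty)$.
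\end{proof}

\section{Limits of zeros}

Theorem \ref{main}(a) follows at once from the next proposition, in which $0\cdot\infty=0$.

\begin{prop}\label{zeros}
Under the assumptions of Theorem \ref{main}, $\Re\tau$ is bounded along any sequence of zeros with $\Re\tau\ge0$ and $|\tau|+\eps\to\infty$. If $\Re\tau\to\bar\sigma$, then some trapped ray has $G\ge\bar\sigma\cT$.
\end{prop}

\begin{proof}
\textbf{1. The trace at the shock.} We may assume \eqref{seq} and \eqref{norm}. Thus $\bw$ is bounded in $L^2_{loc}[0,\infty)$.

Suppose first that $\omega^2<a_+$. On a fixed interval $[0,d]$ we have $\Re s\ge c_1>0$, and $v_+=z+sw$ satisfies
\[
(v_+)_y=(s/h)v_++O(|\bw|+|F|).
\]
Multiply by a cutoff equal to $1$ at $0$ and to $0$ at $d$, integrate from $d$, and apply Cauchy--Schwarz. This gives $v_+(0)=O(h^{1/2})$. Then \eqref{R2} and \eqref{Lform} give $\bw(0)\to0$.

If instead $\omega^2\ge a_+$, then $\beta>0$ in \eqref{BC}. In both cases $J(0)\ge c_1|\bw(0)|^2-o(1)$. Integrating \eqref{J} and using $J(\infty)\le0$, we get
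\[
|\bw(0)|^2+\sigma\int_0^\infty|w|^2\le C .
\]
If $\sigma\to\infty$, then $\int|w|^2\to0$, and \eqref{N} gives $\int|z|^2\to0$. This contradicts \eqref{norm}. So $\sigma$ is bounded.

Let $\sigma\to\bar\sigma$, and suppose for contradiction that $G<\bar\sigma\cT$ for every trapped ray.

\textbf{2. The limit system.} By \eqref{J} and \eqref{E}, the functions $J$ and $E$ are bounded in $BV_{loc}[0,\infty)$. We may assume that they converge in $L^1_{loc}$, that $\bw(0)\to(w_0,i\beta w_0)$, and that $|w|^2dy$ converges weakly to a measure $W$ on $[0,\infty)$. We keep the names $J,E,Q,\kappa$ for the limits. Thus $Q=a-\omega^2$ and $\kappa=2\omega(\bar\sigma+k)$.

Test \eqref{N} against functions in $C^1_c[0,\infty)$. The boundary term is $O(h)$, so
\[
E\,dy=-2QW,\qquad |z|^2dy\rightharpoonup-QW\qquad\text{on }[0,\infty).
\]
Hence $W$ is supported in $\{Q\le0\}$, and Cauchy--Schwarz gives $|J|\,dy\le\xi W$. In particular $J=E=0$ a.e.\ outside $\{Q<0\}$. With $W_0=W(\{0\})$ we have $Q(0)W_0=0$ and
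\begin{gather}
dJ=\kappa W,\qquad dE=-a_yW+2\kappa J\,dy\qquad\text{on }(0,\infty),\label{lim}\\
\begin{aligned}
J(0+)&=\beta|w_0|^2+\kappa(0)W_0,\\
E(0+)&=(\beta^2-Q(0))|w_0|^2-a_y(0)W_0 .
\end{aligned}\label{lim0}
\end{gather}
The hypothesis on stationary rays gives
\begin{equation}\label{crit}
\kappa>0\quad\text{wherever }Q=a_y=0 .
\end{equation}

Let $I$ be a component of $\{Q<0\}$, with endpoints $y_1<y_2\leq\infty$. In its interior the functions $I_\pm=E/(2\xi)\pm J$ are nonnegative, and \eqref{lim} gives
\begin{equation}\label{transport}
(I_\pm)_y=\pm(\kappa/\xi)I_\pm .
\end{equation}
So each of them is either positive or identically zero. We shall show that both vanish.

\textbf{3. Finite endpoints.} There are four cases.

(i) At a simple zero $y_j>0$ of $Q$, the function $\kappa/\xi$ is integrable, so $I_\pm$ have finite limits. Then $E=\xi(I_++I_-)\to0$, and $E=0$ on the other side. By \eqref{lim}, $W$ has no atom at $y_j$. Thus $J$ is continuous there and vanishes, that is, $I_+=I_-$ at $y_j$.

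(ii) Suppose $y_1=0$ is a simple zero of $Q$. Then $a_y(0)<0$, and again $E(0+)=0$. Now \eqref{lim0} forces $w_0=W_0=0$. So $I_+=I_-$ at $0$.

(iii) Suppose $y_1=0$ and $Q(0)<0$. Then $W_0=0$, and \eqref{lim0} gives $I_\pm(0)=(\beta\pm\xi)^2|w_0|^2/(2\xi)$. So $I_-=R^2I_+$ at $0$.

(iv) At an endpoint $y_j$ with $Q=a_y=0$ we have $\xi\le C|y-y_j|$. By \eqref{crit}, $\int\kappa/\xi$ diverges to $+\infty$ there. But $I_+-I_-=2J$ is bounded. Hence \eqref{transport} forces $I_+\equiv0$ if $j=2$, and $I_-\equiv0$ if $j=1$.

\textbf{4. The endpoint at infinity.} Suppose $y_2=\infty$.

If $\omega>\omega_\infty$, take $y_0$ large. Apply Lemma \ref{regular} from a point of $[y_0,y_0+1]$ at which $|\bw|^2$ is at most its mean. It gives $z+i\xi w\to0$ beyond $y_0+1$. Since $|z+i\xi w|^2\,dy\rightharpoonup2\xi I_+\,dy$, we get $I_+\equiv0$.

If $\omega=\omega_\infty$, Lemma \ref{tail} applies for large $y_0$ and gives $J\le\alpha E$ in the limit. This reads $I_+-I_-\le2\alpha\xi(I_++I_-)$. Since $\xi\to0$, we get $I_+\le(1+o(1))I_-$ as $y\to\infty$.

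\textbf{5. Vanishing on $\{Q<0\}$.} At the left end of $I$, either $I_-\equiv0$ or $I_-=R^2I_+$. At the right end, either $I_+\equiv0$ or $I_+\le(1+o(1))I_-$. So if one of $I_\pm$ vanishes identically, both do. If neither does, then $I$ is a closed ray, and \eqref{transport} gives
\[
\lim_{y\to y_2}\frac{I_-}{I_+}=R^2\exp\Big(-2\int_I\frac\kappa\xi\,dy\Big)=e^{2(G-\bar\sigma\cT)}<1 .
\]
This contradicts the condition at the right end. Hence $J=E=0$ a.e.\ on $(0,\infty)$.

\textbf{6. Conclusion.} Now $QW=a_yW=\kappa W=0$ on $(0,\infty)$, so $W$ vanishes there by \eqref{crit}.

If $W_0>0$, then $Q(0)=0$. By \eqref{lim0}, $a_y(0)\ge0$ and $\kappa(0)+a_y(0)/\beta=0$. So $x=0$ is a stationary ray with $G=\bar\sigma$, which was excluded. Thus $W=0$, and $\bw\to0$ in $L^2_{loc}[0,\infty)$.

Finally, $\int_{y_0+1}^\infty g|\bw|^2\to0$ for large $y_0$. If $\omega\ne\omega_\infty$, this follows from Lemma \ref{regular}. If $\omega=\omega_\infty$, it follows by averaging \eqref{taileq} over $[y_0,y_0+1]$. We have contradicted \eqref{norm}.
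\end{proof}

\part{Instability and sharpness}

\section{Closed rays}

\begin{prop}\label{product}
Let $\omega^2\notin\{a_+,a_\infty\}$ be a regular value of $a$. Let $G_j,\cT_j$ belong to the finitely many closed rays of frequency $\omega$. There are real phases $\vartheta_j(\eps)$ such that, up to a nonvanishing holomorphic factor,
\[
V(i\omega\eps+\varsigma,\eps)=\prod_j\Big(1-e^{i\vartheta_j(\eps)}e^{G_j-\cT_j\varsigma}\Big)+o(1)
\]
as $\eps\to\infty$, locally uniformly in $\Re\varsigma>0$.
\end{prop}

\begin{proof}
\textbf{1. Setup.} Let $h=1/\eps$, $Q=a-\omega^2$ and $\kappa=2\omega(\varsigma+k)$. Put $s_0=\sqrt Q$, with $s_0=i\xi$ where $Q<0$. Fix $y_0$ to the right of all zeros of $Q$. By Lemma \ref{regular} we may normalize $w(y_0)=1$. Then $z(y_0)=-s_0(y_0)+O(h)$, and $\bw=O(1)$ on $[y_0,\infty)$. On $[0,y_0]$,
\begin{equation}\label{loc}
\bw_y=\frac1h\begin{pmatrix}0&1\\Q+ih\kappa&0\end{pmatrix}\bw+F,\quad
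|F|\le Ch\Big(1+|\bw|+\int_y^{y_0}|\bw|\Big).
\end{equation}
Let $\Omega(y)=\exp\big(h^{-1}\int_y^{y_0}\Re s_0\big)$. This function is nonincreasing.

\textbf{2. The system with $F=0$.} Let $d$ be the distance to the zeros of $Q$, and let $A$ be large. Where $d\ge Ah^{2/3}$, the variables $v_\pm=(z\pm s_0w)/\sqrt{s_0}$ satisfy
\[
(v_\pm)_y=\pm\Big(\frac{s_0}h+\frac{i\kappa}{2s_0}\Big)v_\pm-\frac{(s_0)_y\pm i\kappa}{2s_0}\,v_\mp .
\]
Since $Q\in C^2$ and $\kappa\in C^1$, a substitution $v_\pm\mapsto v_\pm+O(hd^{-3/2})v_\mp$ removes the coupling up to $O(hd^{-5/2})$. The integral of this remainder is $O(A^{-3/2})$. Also $\Re s_0\ge0$, and $\kappa/s_0$ is integrable. So the leftward propagator from $y'$ to $y$, divided by $\Omega(y)/\Omega(y')$, is bounded and lies within $O(A^{-3/2})$ of the one given by the diagonal terms.

Where $d\le Ah^{2/3}$, rescaling by $h^{2/3}$ makes the equation converge to Airy's equation as $h\to0$. Let $h\to0$ and then $A\to\infty$. The Airy asymptotics of Section \ref{classical} then give the usual connection formulas, with errors $o(1)\Omega$.

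\textbf{3. Removal of $F$.} Put $\varpi=(|Q|+h^{2/3})^{1/4}$. Step 2 bounds the propagator by $C\Omega(y)/\Omega(y')$ in the norm $|\varpi w|+|z/\varpi|$. In the Euclidean norm it is therefore at most $Ch^{-1/3}\Omega(y)/\Omega(y')$.

Let $\bw^0$ solve the system with $F=0$ and the same data at $y_0$. Then $\bw^0=O(h^{-1/6}\Omega)$. By Duhamel's formula and the monotonicity of $\Omega$,
\[
\sup\frac{|\bw-\bw^0|}{\Omega}\le Ch^{2/3}\Big(1+\sup\frac{|\bw|}{\Omega}\Big).
\]
Hence $\bw-\bw^0=O(h^{1/2}\Omega)$. Up to $o(1)\Omega(0)$, we may thus evaluate \eqref{R2} on $\bw^0$ and drop its error term.

\textbf{4. Connection.} We move leftward from $y_0$, where $v_+=O(h)$. Amplitudes at a turning point mean WKB coefficients with phases measured from that point.

Across an interval where $Q>0$, only $v_-$ survives relative to $\Omega$. It corresponds to the Airy function $\mathrm{Ai}$ at the left end of that interval. It therefore enters the next closed ray $I$ with $v_+/v_-$ equal to a constant of modulus one. Crossing $I$ multiplies this ratio by
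\[
\exp\Big(-\int_I\Big(\frac{2i\xi}h+\frac\kappa\xi\Big)dy\Big).
\]
If $I$ ends at a turning point, the coefficient that survives beyond it is a Wronskian with $\mathrm{Ai}$. This is a nonzero multiple of $v_--e^{i\vartheta}v_+$, for a real constant $\vartheta$. If $I$ ends at the shock, the main term of \eqref{R2} is a nonzero multiple of $v_--Rv_+$. In either case $I$ contributes the stated factor.

An unbounded component of $\{Q<0\}$ has $v_+=o(1)$ and contributes no such factor. If $Q(0)>0$, the shock contributes $L(i\omega,1)\ne0$. The remaining factors are $\Omega(0)$ and holomorphic functions of $\varsigma$ whose moduli are locally bounded above and below, uniformly in $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b),(c)]
\textbf{1.} Lowering $\omega$ slightly replaces a bounded closed ray by one with nearly the same $G$ and $\cT$. By Sard's theorem we may therefore assume that Proposition \ref{product} applies. The product vanishes at $\varsigma=(G+i\vartheta)/\cT$, where $\vartheta\in[0,2\pi]$. Compactness of the phases and Hurwitz's theorem give (b).

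\textbf{2.} The upper bound in (c) is Proposition \ref{zeros}. For the lower bound it suffices, by (b), to approximate each trapped ray of positive gain by bounded closed rays.

At a nondegenerate minimum $x_c$ of $a$, the small closed rays around $x_c$ have $G/\cT\to-k(x_c)$.

At a maximum $x_c$, take the rays just to its left, with $\omega^2\uparrow a(x_c)$. By genericity, $\log|R|$ and the integrals near their left endpoints stay bounded. Meanwhile $\cT\to\infty$, with $dy/(\cT\xi)$ concentrating at $x_c$. So again $G/\cT\to-k(x_c)$.

If $a'(0)>0$, let $\omega^2\downarrow a_+$. Then $\log|R|\sim-2\xi(0)/\beta$ and $\cT\sim4\omega\xi(0)/a_y(0)$. Hence
\begin{equation}\label{glance}
G/\cT\to-\big(k+a_y/(2\omega\beta)\big)\big|_{x=0}.
\end{equation}

Finally, on an unbounded closed ray we have $|k|\le Ca_y$ for large $y$. As $\omega\uparrow\omega_\infty$, the part of the gain integral beyond a large point $Y$ is then $O(\xi(Y))$, uniformly. So the gains of the nearby bounded rays converge to its gain.
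\end{proof}

\section{Small heat release}

\begin{proof}[Proof of Theorem \ref{small}]
\textbf{1. The coefficients.} Put $\eta=1-M^2$. For the ideal gas,
\[
K_p=\gamma,\qquad \Pi=(\gamma-1)q\lambda e^{-\mathcal E/T}/v,\qquad u'=v\Pi/a>0 .
\]
Therefore
\[
\Pi_p=\eta u'\big(1+(\gamma-1)\mathcal E/T\big),\qquad a'=\big(c^2-(\gamma+2)u^2\big)u'/u .
\]
The jump conditions give $\nu=2f/(f-1)$, $u_+u_-=a_+f/(f-1)$, and
\[
\eta_+=\frac{(\gamma+1)(f-1)}{2\gamma f-\gamma+1},\qquad
1-(\gamma+2)M_+^2=\frac{(\gamma+1)\big((2-\gamma)f-3\big)}{2\gamma f-\gamma+1}.
\]
Assumption \ref{A3} holds for ideal gas shocks \cite{M}. At $x=0$ and $\omega^2=a_+$ we obtain $2\omega\beta=a_+/(fM_+)$ and
\[
2k=u'\big(\gamma+1-\eta_+(3+(\gamma-1)\Theta)\big),\qquad
\frac{a_y}{2\omega\beta}=f\big(1-(\gamma+2)M_+^2\big)u' .
\]
Consequently
\begin{equation}\label{G0}
-\Big(k+\frac{a_y}{2\omega\beta}\Big)\Big|_{x=0}=\tfrac12(\gamma-1)\eta_+u'(0)\,(\Theta-\Theta_*).
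\end{equation}
Also $a'(0)$ has the sign of $(2-\gamma)f-3$. Part (b) now follows from \eqref{glance} and Theorem \ref{main}(b).

\textbf{2. Bounded frequencies.} To prove (a), use $q\lambda$ as the reactant variable. The equations then do not involve $q$, and $g(0)=q$. The profiles stay within $O(q)$ of a fixed state, and \eqref{decay} holds uniformly.

Let $0<\Lambda=|\tau|+\eps\le\Lambda_0$, and take $h=1/\Lambda$ in the normalization of Section \ref{stabfn}. By \eqref{volterra}, $\theta$ is bounded and $\theta(0)=\theta_\infty+O(q)$. By \eqref{thetab},
\[
\theta(0)\cdot b=(1-v_+/v_-)\,\Lambda\,\big(L(\zeta,\he)+o(1)\big)
\]
uniformly as $q\to0$. The function $P'$ solves the linearized system with $\tau=\eps=0$. Hence $(\theta\cdot P')'=O(\Lambda g)$, and $\theta(0)\cdot P'(0+)=O(\Lambda q)$. So $V\ne0$ on this set for small $q$.

\textbf{3. Large frequencies.} If (a) fails, there is thus a sequence of zeros with $q\to0$ and $|\tau|+\eps\to\infty$. By the uniformity in Section \ref{red}, we may assume $h=1/\eps\to0$ and $\zeta\to i\omega$ with $\omega^2=a_+$. Then $Q\to0$ uniformly on $[0,\infty)$.

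We can choose $\alpha<1/\beta$, independent of $q$, with $(2\omega k+\alpha a_y)/u'>0$ at $x=0$. If $(2-\gamma)f<3$, take $\alpha$ large and negative. If $\Theta<\Theta_*$, take $\alpha$ just below $1/\beta$ and use \eqref{G0}. The quotient is a continuous function of the state, and $u'\asymp g$. So for small $q$ we have $2\omega k+\alpha a_y\ge c_0g$ on all of $[0,\infty)$.

Apply Lemma \ref{tail} at $y=0$. With \eqref{norm} and \eqref{BC} it gives
\[
\beta(1-\alpha\beta)|w(0)|^2+c_1\le o(1)\big(1+|w(0)|^2\big).
\]
This is impossible.
\end{proof}

\section{An unstable profile of type D}

\begin{proof}[Proof of Theorem \ref{counter}]
\textbf{1. The model.} Take the ideal gas with $q=1$ and any shock with $\lambda=0$ on both sides. The subsonic states with the same fluxes of mass, momentum and energy form an analytic curve $(\bar v,\bar u,\bar S)(\lambda)$ near $\lambda=0$. Add the term $\frac12\varphi(\lambda)(v-\bar v(\lambda))^2$ to the internal energy. On the curve this leaves $e$ and its first derivatives unchanged, and it increases $c^2$ by $\bar v^2\varphi$. Choose $\varphi$ analytic, with $\varphi(0)=0$, so that
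\[
a=a_\infty+\lambda^3\quad\text{on the curve.}
\]
Let $r=-\lambda v^{-\mathsf n}$. Then $\Pi=-r\Pi^0$, where $\Pi^0$ is independent of $\mathsf n$ and positive at the burnt state. Also $\Pi_p=-r(\Pi^0_p+\mathsf n\Pi^0/K)$. For large $\mathsf n$, \eqref{k} therefore gives
\[
2\omega_\infty k(\cdot,\omega_\infty)=-B\lambda+O(\lambda^2),\qquad B>0 .
\]
Start the profile at a small value $\lambda(0)>0$. The implicit function theorem provides an upstream state, and uniform stability of the shock persists. Clearly $a'<0$.

We have $\lambda_y=-\mu\lambda+O(\lambda^2)$ with $\mu>0$. So $\lambda=t+O(t^2)$ is an analytic function of $t=t_0e^{-\mu y}$. All coefficients are holomorphic in a fixed disc about $t=0$, and $t_0>0$ is as small as we wish.

\textbf{2. Exact reduction.} Let $h=1/\eps$ and let $\zeta$ be near $i\omega_\infty$. As in the conjugation of \cite{LWZ2}, we seek an invariant graph $\tilde\psi=\cH(t)\phi$ for the system \eqref{tri} below. The equation for $\cH$ has the form
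\[
(h\mu t\partial_t+\mathcal L)\cH=O(|t|+h)\cH+O(h)\cH^2+O(h^2t),
\]
with holomorphic coefficients. The constant operator $\mathcal L$ has eigenvalues $(c\zeta/u\pm s)_\infty$, which are close to a nonzero imaginary number. So $(h\mu j+\mathcal L)^{-1}$ is bounded uniformly in $j\ge0$.

A contraction in the space of absolutely convergent power series on a small fixed disc gives a solution $\cH=O(h^2t)$. The difference $\tilde\psi-\cH\phi$ solves a homogeneous equation of the same type as the second one in \eqref{tri}. It vanishes by the argument for \eqref{psi}.

Thus \eqref{R1} holds with $F=\mathcal B(t)\bw$, where $\mathcal B=O(ht)$ is holomorphic. The error in \eqref{R2} is $O(h)|\bw(0)|$. Since $t=0$ is a regular singular point, $\bw$ continues to $\Re y\ge0$, with the same asymptotics on horizontal lines.

\textbf{3. A complex well.} Put $\rho_0=3^{-1/2}$ and
\[
t=e^{i\pi/4}(Bh)^{1/2}\rho,\qquad s_\infty^2=2\rho_0^3e^{3\pi i/4}(Bh)^{3/2}+h^{7/4}\mathfrak z,
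\]
with $\mathfrak z$ bounded. The second relation defines $\tau$ holomorphically in $\mathfrak z$. Since $\Im s_\infty^2=2h\,\Re\tau\,\Im\zeta$, we have $\Re\tau\asymp h^{1/2}$. Moreover,
\begin{equation}\label{well}
\begin{aligned}
\cQ:=s^2+hm={}&e^{3\pi i/4}(Bh)^{3/2}(\rho-\rho_0)^2(\rho+2\rho_0)\\
&+h^{7/4}\mathfrak z+O\big(h^2(|\rho|+|\rho|^4)\big).
\end{aligned}
\end{equation}
Let $\Gamma$ be the path that runs straight from $y=0$ to $(1-i)\pi/(4\mu)$ and then horizontally to infinity. On its horizontal part $\rho$ is positive, and $\rho=\rho_0$ at one point $y_*$. With $y=y_*+h^{1/8}X$, the equation converges locally uniformly to
\begin{equation}\label{weber}
w_{XX}=(\varkappa^2X^2+\mathfrak z)w,
\end{equation}
where $\varkappa\ne0$ is a constant with $\arg\varkappa=3\pi/8$. We let $\mathfrak z$ range over the disc $|\mathfrak z+\varkappa|\le|\varkappa|$.

\textbf{4. Away from the well.} Fix a small $\delta>0$. Take $A$ large, $t_0$ small, and then $h$ small. On $\Gamma\setminus\{|X|<A\}$, the first term of \eqref{well} approximates $\cQ$ with small relative error. There we have
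\[
\Re(\sqrt\cQ\,dy)\ge c_1|\sqrt\cQ\,dy|,\qquad h|\cQ_y|\le\delta|\cQ|^{3/2},\qquad h^2|t|\le\delta|\cQ|,
\]
with $c_1$ independent of $\delta$. Indeed, up to a small error, $\arg(\sqrt\cQ\,dy)$ equals $3\pi/8$ on the horizontal part and lies in $[-\pi/4,\pi/8]$ on the other part. The ratio $h|\cQ_y|/|\cQ|^{3/2}$ is $O(A^{-2})$.

The quotient $\mathsf r=z/(w\sqrt\cQ)$ therefore satisfies, while it is bounded,
\[
h\mathsf r_y=\sqrt\cQ\,\big(1-\mathsf r^2+O(\delta)\big).
\]
So a disc $|\mathsf r+1|\le C\delta$ is invariant as we move left along either piece of $\Gamma\setminus\{|X|<A\}$. While $\mathsf r$ stays in this disc, $w\ne0$.

\textbf{5. Conclusion.} At infinity $\mathsf r=-1$. So step 4 applies for all $X\ge A$ and all $\mathfrak z$ in the disc. Normalize $w=1$ at $X=A$. Any limit of $w$ as $h\to0$ solves \eqref{weber} and decays as $X\to+\infty$. Thus $w$ converges to the recessive solution, uniformly in $\mathfrak z$ and locally uniformly in $X$.

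By Section \ref{classical}, that solution grows as $X\to-\infty$ with a coefficient proportional to the reciprocal Gamma function at $\frac12+\mathfrak z/(2\varkappa)$. This coefficient has one simple zero in the disc and none on its boundary circle.

Fix $A'\ge A$ large and let $h$ be small. At $X=-A'$, the function $w$ has winding number one on the circle, and $|\mathsf r+1|\le\delta$ there. By step 4, $w$ does not vanish on the circle as we continue along $\Gamma$ to $y=0$. So $w(0)$ also has winding number one.

By \eqref{R2}, $V$ is a nonvanishing holomorphic multiple of $w(0)\big(L(\zeta,1)+O(\delta)\big)$ on the circle. Hence $V$ has a zero in the disc.
\end{proof}

\part{Proofs for Part \ref{stab}}\label{proofs}

\section{The reduction and the non-turning point frequencies}

\begin{proof}[Proof of Proposition \ref{reduction}]
\textbf{1. The advected modes.} Let $(\phi,\psi)$ be the components of $\theta$ dual to the variables $(\mathbf X,\Psi)$ of \eqref{block}. They satisfy
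\begin{align*}
\phi'&=-(h^{-1}\mathcal A^t+B_{11}^t)\phi-B_{21}^t\psi,\\
\psi'&=(\tau/u-B_{22}^t)\psi-B_{12}^t\phi .
\end{align*}
The determinant of $\mathcal A+\zeta/u$ is $c^2(\zeta^2-u^2\he^2)/(u^2a)$. It is bounded away from zero when $\Re\zeta$ is small. So for small $h$ the equation
\[
H(\mathcal A^t+\zeta/u)-hB_{22}^tH=B_{12}^t
\]
has a bounded solution $H(x)$, with $H'=O(g)$. With $\tilde\psi=\psi-hH\phi$ we get
\begin{equation}\label{tri}
\begin{aligned}
\phi'&=-\big(h^{-1}\mathcal A^t+B_{11}^t+O(hg)\big)\phi+O(g)\tilde\psi,\\
\tilde\psi'&=\big(\tau/u-B_{22}^t(\infty)+O(g)\big)\tilde\psi+O(hg)\phi .
\end{aligned}
\end{equation}
The limiting system decouples, and the eigenvector $\theta_\infty$ has $\tilde\psi=0$.

Multiply $(\phi,\tilde\psi)$ by $\exp\int_0^xu\tau/a$. Then $\phi$ is bounded and $\tilde\psi\to0$ at infinity. The scalar coefficient $\tau(1/u+u/a)$ in the new equation for $\tilde\psi$ has nonnegative real part. Also $e^{xB_{22}(\infty)}$ is bounded for $x\ge0$, and $g$ is integrable. So the leftward propagator of that equation is uniformly bounded, and
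\begin{equation}\label{psi}
|\tilde\psi(x)|\le Ch\int_x^\infty g|\phi| .
\end{equation}

\textbf{2. The acoustic modes.} Put $w=\phi_2$ and $z_0=c\phi_1$. In the variable $y$,
\begin{align*}
w_y&=h^{-1}z_0+n_{11}w+n_{12}z_0+F_1,\\
(z_0)_y&=h^{-1}s^2w+n_{21}w+n_{22}z_0+F_2 .
\end{align*}
By \eqref{psi}, the $F_j$ are bounded as in \eqref{R1}. The $n_{ij}$ and their derivatives are $O(g)$. In terms of $B_{11}=(d_{ij})$, we have $n_{12}=-ad_{12}/c^2$ and $n_{21}=-ad_{21}$.

Let $\bar n=(n_{11}+n_{22})/2$ and $z=z_0+h(n_{11}-\bar n)w+hn_{12}z_0$. Up to errors of the same kind,
\[
w_y=h^{-1}z+\bar nw,\qquad z_y=h^{-1}s^2w+(n_{21}+s^2n_{12})w+\bar nz .
\]
By \eqref{d} and the identity $s^2=(\zeta^2-u^2\he^2)+c^2\he^2$, we have $n_{21}+s^2n_{12}=m$. Multiplying by $\exp(-\int_0^y\bar n)$, which is bounded above and below, gives \eqref{R1}.

The behavior at infinity is that of $\theta$. Formula \eqref{R2} follows from \eqref{V}, \eqref{thetab} and \eqref{psi}, since $\psi=\tilde\psi+hH\phi$. Every transformation used is holomorphic in $\tau$.
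\end{proof}

\begin{proof}[Proof of Lemma \ref{regular}]
Let $\mathfrak m=\sup_{y\ge y_0}|\bw|$ and $v_\pm=z\pm sw$. Then
\[
(v_\pm)_y=\pm(s/h)v_\pm+(m\pm s_y)\frac{v_+-v_-}{2s}+O(hg\mathfrak m).
\]
The coefficients $(m\pm s_y)/s$ and their derivatives are $O(g)$. So there are variables $\tilde v_\pm=v_\pm+O(hg)v_\mp$ with
\[
(\tilde v_\pm)_y=\big(\pm s/h+O(g)\big)\tilde v_\pm+O(hg\mathfrak m).
\]
We have $\Re s\ge0$ and $\tilde v_+(\infty)=0$. Integrating $\tilde v_+$ from infinity and $\tilde v_-$ from $y_0$ gives
\[
|v_+|\le Ch\mathfrak m,\qquad |v_-|\le C|\bw(y_0)|+Ch\mathfrak m .
\]
For small $h$ this implies the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{interior}]
Write $h\theta'=(\Phi_0+O(h))\theta$. The eigenvalues of $\Phi_0$ are $-(u\zeta+cs)/a$, $(cs-u\zeta)/a$ and $\zeta/u$. Since $\Re s\ge\Re\zeta$, the first has uniformly negative real part and the others have uniformly positive real part.

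Let $\mathsf P(x)$ be the spectral projector for the first eigenvalue, and put
\[
\mathsf H(x,\theta)=\int_0^\infty|e^{-t\Phi_0}(1-\mathsf P)\theta|^2dt .
\]
For fixed $\delta>0$ and small $h$,
\[
h\big(\mathsf H-\delta^2|\mathsf P\theta|^2\big)'\ge|(1-\mathsf P)\theta|^2+c_2\delta^2|\mathsf P\theta|^2-Ch|\theta|^2\ge0 .
\]
Since $\theta\to0$ at infinity, it follows that $|(1-\mathsf P)\theta(0)|\le C\delta|\theta(0)|$. The range of $\mathsf P$ is spanned by the covector $Y-s\pi/c$. For small $\delta$ and $h$, \eqref{thetab} and Assumption \ref{A3} give $V\ne0$.
\end{proof}

\part{Appendices}

\section{Coefficients of the linearized system}\label{coeff}

Use $(p,S,\lambda)$ as thermodynamic variables, so that $Dp+K\nabla\cdot\mathbf u=\Pi$. The profile satisfies $vp'=-uu'$, $v'/v=u'/u$ and $au'=v\Pi$.

Let $U=(\pi,\dot u,\dot u_\perp,\dot S,\dot\lambda)$. Here dots denote perturbations, $\pi=v\dot p$, and $\dot u_\perp$ is the velocity along the transverse wave vector. With $\mathcal D=\tau+u\partial_x$ and $\mathfrak b=\Pi_p+(1-K_p)u'$, the system $U'=\cG U$ is
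\begin{align*}
\mathcal D\pi+c^2(\dot u'+i\eps\dot u_\perp)&\equiv\mathfrak b\pi+uu'\dot u,\\
\mathcal D\dot u+\pi'&\equiv au'\pi/(c^2u)-u'\dot u,\\
\mathcal D\dot u_\perp+i\eps\pi&=0,\\
\mathcal D(\dot S,\dot\lambda)&\equiv v^{-1}(\Phi_p,r_p)\pi-(S',\lambda')\dot u .
\end{align*}
The sign $\equiv$ omits undifferentiated terms in $\dot S,\dot\lambda$ with coefficients independent of frequency. At $\lambda=0$ only the terms in $\dot\lambda$ remain on the right, and $\mathcal D\dot\lambda=r_\lambda\dot\lambda$.

Put
\[
Y=\zeta\dot u-i\he u\dot u_\perp,\qquad Z=i\he(u\dot u+\pi)+\zeta\dot u_\perp,\qquad \Delta=\zeta^2-u^2\he^2 .
\]
When $\Delta\ne0$, the variables $\mathbf X=(\pi,Y)$ and $\Psi=(Z,\dot S,\dot\lambda)$ are coordinates, and
\begin{equation}\label{block}
\begin{aligned}
\mathbf X'&=(h^{-1}\mathcal A+B_{11})\mathbf X+B_{12}\Psi,\\
\Psi'&=(-\tau/u+B_{22})\Psi+B_{21}\mathbf X,
\end{aligned}
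\qquad
\mathcal A=\frac1a\begin{pmatrix}u\zeta&-c^2\\-s^2&u\zeta\end{pmatrix}.
\end{equation}
The $B_{ij}$ are $C^1$ functions of the state, so $B_{ij}'=O(g)$. At $\lambda=0$ only their $\dot\lambda$ columns are nonzero. Hence $B_{11},B_{21}=O(g)$. Since $r_\lambda(P_\infty)$ is stable, $e^{xB_{22}(\infty)}$ is bounded for $x\ge0$.

To find $B_{11}=(d_{ij})$, set $\Psi=0$, so that $\dot u=(\zeta Y+\he^2u\pi)/\Delta$. The right-hand sides above contribute
\begin{align*}
&(u'/u-u\mathfrak b/a)\pi-(c^2+u^2)u'\dot u/a&&\text{to }\pi',\\
&(\mathfrak b/a-u'/c^2)\pi+2uu'\dot u/a&&\text{to }\dot u'.
\end{align*}
Differentiating the coefficient $u$ in $Y$ adds $(u'/u)(Y-\zeta\dot u)$ to $Y'$. Therefore
\begin{equation}\label{d}
d_{12}=-\frac{(c^2+u^2)u'\zeta}{a\Delta},\qquad
d_{21}=\zeta\Big(\frac{\mathfrak b}a-\frac{u'}{c^2}+\frac{(2u^2-a)u'\he^2}{a\Delta}\Big).
\end{equation}

\section{The stability function}\label{stabfn}

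The eigenvalues of $\cG(\infty)$ are
\[
\mu_\pm=\big((u\zeta\pm cs)/(ha)\big)_\infty,\qquad -\tau/u_\infty,
\]
and those of $(r_\lambda-\tau)/u$ at $P_\infty$. For $\Re\tau\ge0$, none has larger real part than $\mu_+$.

Let $\theta_\infty$ be the left eigenvector for $\mu_+$ that equals the covector $Y-s\pi/c$ plus terms in $\dot\lambda$. It is well defined and locally bounded, because $\mu_+$ is separated from the eigenvalues of $(r_\lambda-\tau)/u$. Define $\theta=e^{-\mu_+x}\tilde\theta$, where $\tilde\theta$ is the bounded solution of
\begin{equation}\label{volterra}
\tilde\theta(x)=\theta_\infty+\int_x^\infty e^{(\cG(\infty)^t-\mu_+)(x'-x)}\big(\cG(x')-\cG(\infty)\big)^t\tilde\theta(x')\,dx' .
\end{equation}
For bounded frequencies, the matrix exponential grows at most polynomially and $\cG-\cG(\infty)=O(g)$. Iteration gives a unique solution. It is continuous in the frequency and, for fixed $h$, holomorphic in $\Re\tau>0$.

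Linearizing the jump conditions about a unit displacement of the front gives $U(0)=b-P'(0+)$, where $P'$ is written in the coordinates $U$. The $(\pi,\dot u,\dot u_\perp)$ components of $b$ are
\[
(1-v_+/v_-)\big(-\nu u_+\tau,\ (\nu-1)\tau,\ i\eps u_-\big).
\]
Its $\dot S$ component is a constant times $\tau$, and its $\dot\lambda$ component is zero. Consequently
\begin{equation}\label{thetab}
\begin{aligned}
(\pi,Y)(b)&=h^{-1}(1-v_+/v_-)\,(-\nu u_+\zeta,\ \ell),\\
(Y-s\pi/c)_+(b)&=h^{-1}(1-v_+/v_-)\,L(\zeta,\he).
\end{aligned}
\end{equation}
The product $\theta\cdot U$ is constant in $x$. For $\Re\tau>0$, the solution $U$ decays exactly when this constant is zero, which gives \eqref{V}.

\section{Classical asymptotic results used}\label{classical}

We use two standard facts; see \cite{O}.

First, let $X\to+\infty$ and $\chi=\frac23X^{3/2}$. The Airy functions satisfy
\begin{align*}
\sqrt\pi X^{1/4}\mathrm{Ai}(X)&=\tfrac12e^{-\chi}\big(1+O(\chi^{-1})\big),\\
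\sqrt\pi X^{1/4}\mathrm{Bi}(X)&=e^{\chi}\big(1+O(\chi^{-1})\big),\\
\sqrt\pi X^{1/4}\mathrm{Ai}(-X)&=\cos(\chi-\tfrac\pi4)+O(\chi^{-1}),\\
\sqrt\pi X^{1/4}\mathrm{Bi}(-X)&=-\sin(\chi-\tfrac\pi4)+O(\chi^{-1}).
\end{align*}

Second, the equation $w_{XX}=(X^2/4+\mathsf a)w$ has a solution $\mathsf U(\mathsf a,X)$, entire in both arguments, such that
\[
\mathsf U(\mathsf a,X)\sim X^{-\mathsf a-1/2}e^{-X^2/4},\qquad
\mathsf U(\mathsf a,-X)\sim\frac{\sqrt{2\pi}}{\Gamma(\frac12+\mathsf a)}X^{\mathsf a-1/2}e^{X^2/4}
\]
as $X\to\infty$ along a ray with $|\arg X|<\pi/4$. These relations are locally uniform in $\mathsf a$, the second one away from the poles of the Gamma factor. The recessive solution of \eqref{weber} is $\mathsf U\big(\mathfrak z/(2\varkappa),\sqrt{2\varkappa}\,X\big)$.

All these expansions may be differentiated in $X$.

\end{document}
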